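\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem*{rema*}{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Bn}{\mathfrak B_n}
\newcommand{\group}[1]{\langle #1\rangle}

\title{Two-generator subgroups of free Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ivanov asked whether every two-generator subgroup of a free Burnside group of large odd exponent $n$ is the Burnside product of two cyclic groups.
We give a negative answer: if $3$ divides $n$, some two-generator subgroup is not even finitely presented in the Burnside variety.
More generally, each prime divisor $q$ of $n$ provides such a subgroup with $q-1$ generators.
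On the other hand, for every large odd exponent, we confirm Ivanov's description for all pairs of words without large powers.
\end{abstract}

\tableofcontents

%
\section{Introduction}
%

Fix an odd positive integer $n$.
Given a group $G$, we write $G^n$ for the subgroup generated by the $n$-th powers of its elements.
The groups with $G^n=\{1\}$ form the \emph{Burnside variety} $\Bn$.
Its free object of rank $m$ is the \emph{free Burnside group}
\begin{equation*}
	B(m,n) = F_m/F_m^n,
\end{equation*}
where $F_m$ is the free group of rank $m$.
By the theorem of Novikov and Adian \cite{NA}, this group is infinite when $m\geq 2$ and $n$ is large.
In this range its subgroups share several features with those of a free group.
Centralizers of non-trivial elements are cyclic \cite{Adian}, and every non-cyclic subgroup contains a free Burnside group of infinite rank \cite{At09,Ivanov}.

The Nielsen--Schreier theorem, however, does not carry over.
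Ol'shanski\u\i\ proved that a proper non-trivial normal subgroup of $B(m,n)$ is never free in $\Bn$ \cite{Ol03}.
For composite exponents there is also a more elementary obstruction, namely the cyclic subgroups whose order is a proper divisor of $n$.
One takes it into account by allowing Burnside products.
The \emph{Burnside product} of two groups $C_1,C_2\in\Bn$ is
\begin{equation*}
	C_1\ast^n C_2 = (C_1\ast C_2)/(C_1\ast C_2)^n.
\end{equation*}
In 1990, Ivanov asked whether this is the only correction needed in rank two.

\begin{ques}[{\cite[Problem~11.36(a)]{Kourovka}}]
\label{que: Ivanov}
	Let $n$ be a sufficiently large odd integer.
	Is every two-generator subgroup of $B(m,n)$ isomorphic to the Burnside product of two cyclic groups?
\end{ques}

We show that the answer is negative, and that the failure is a strong one.
A group is \emph{finitely presented in $\Bn$} if it is the quotient of some $B(k,n)$, with $k$ finite, by the normal closure of a finite subset.
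The Burnside product of two cyclic groups has this property.

\begin{theo}[see Theorem~\ref{res: main}]
\label{res: counterexample - intro}
	There is an integer $N$ with the following property.
	Let $n\geq N$ be an odd multiple of $3$ and $m\geq 2$.
	Let $a,b$ be two of the free generators of $B(m,n)$.
	The subgroup generated by
	\begin{equation*}
		b^{n/3}a^{-n/3}\quad\text{and}\quad a^{-n/3}b^{n/3}
	\end{equation*}
	is not finitely presented in $\Bn$.
	In particular, it is not isomorphic to the Burnside product of two cyclic groups.
\end{theo}

Since every non-cyclic subgroup of $B(m,n)$ contains a copy of $B(2,n)$, it also contains a counterexample to Question~\ref{que: Ivanov}.
Mapping the two free generators of $B(2,n)$ to the elements above gives the next statement, which has no counterpart in free groups.

\begin{coro}
	If $n$ is a sufficiently large odd multiple of $3$, then $B(2,n)$ has an endomorphism whose kernel is not the normal closure of a finite set.
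\end{coro}

\paragraph{Other prime divisors.}
The construction is available for every prime divisor of the exponent.
The prime only affects the number of generators.

\begin{theo}[see Theorem~\ref{res: main}]
\label{res: general - intro}
	There is an integer $N$ such that for every odd $n\geq N$ and every prime divisor $q$ of $n$, the group $B(2,n)$ has a subgroup generated by $q-1$ elements which is not finitely presented in $\Bn$.
\end{theo}

\begin{exam}
	If $n$ is prime, the subgroup in question is the kernel of the map $B(2,n)\to\Z/n\Z$ sending both generators to $1$.
	It was known from \cite{Ol03} that this kernel is not free in $\Bn$.
	We find that no finite set of relations defines it in $\Bn$, although it has finite index in a free object.
\end{exam}

\paragraph{Words without large powers.}
The generators in Theorem~\ref{res: counterexample - intro} contain powers whose exponent is proportional to $n$.
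This cannot be avoided.
Say that a word is \emph{$\kappa$-power-free} if it has no subword $W^k$ with $W$ non-empty and $k\geq\kappa$.

\begin{theo}[see Theorem~\ref{res: positive}]
\label{res: positive - intro}
	There are $c>0$ and an integer $N$ with the following property.
	Let $n\geq N$ be odd and $m\geq 2$.
	If $u,v\in F_m$ are reduced, $cn$-power-free words, then their images in $B(m,n)$ generate a group isomorphic to the Burnside product of two (possibly trivial) cyclic groups.
\end{theo}

There is no restriction here on the length of $u$ and $v$, nor on the prime factors of $n$.

\begin{rema*}
	Theorem~\ref{res: counterexample - intro} answers Question~\ref{que: Ivanov} as it was asked.
	One can still ask it for exponents that are not divisible by $3$.
	We do not settle this restricted version: Theorem~\ref{res: positive - intro} only handles the pairs without large powers.
\end{rema*}

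\paragraph{Strategy.}
Suppose that $3$ divides $n$.
The elements $a^{n/3}$ and $b^{n/3}$ generate a quotient of $K=\Z/3\Z\ast\Z/3\Z$.
This free product has a normal subgroup $K_0$ of index three which is free of rank \emph{two}.
Our counterexample $H$ is the image of $K_0$.
If $g\in K\setminus K_0$, then $g^3$ belongs to $K_0$, and the law of the ambient group imposes on $H$ the relation
\begin{equation*}
	(g^3)^{n/3}=1.
\end{equation*}
Seen from $K_0$, this is only an $(n/3)$-th power, so there is no reason for it to follow from the law of $H$.
We prove that infinitely many of these relations are independent of each other and of the law.
To that end we build a central extension of $B(2,n)$ in which they all fail, while the image of $K_0$ still has exponent $n$.
Central extensions of free Burnside groups go back to Adian \cite{Adian}.
We use their description by Ashmanov and Ol'shanski\u\i\ \cite{AO,Ol91}.

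The positive result also rests on an analysis of roots.
Adjoining to a subgroup of $F_m$ a root whose order is coprime to $n$ does not change its image in $B(m,n)$.
This observation plays an important role in the work of Coulon and Sela \cite{CS}.
Once all such roots have been added, we show that every relation comes from the $n$-th power of an element having a power in the subgroup.
Classical results on equations in free groups then identify these elements.

In both proofs we remove cells one at a time from a graded van Kampen diagram.
This is a standard use of Ol'shanski\u\i's theory, see for instance Atabekyan \cite{At26}.

\paragraph{Outline of the article.}
Section~\ref{sec: prelim} gathers the results that we quote.
Theorems~\ref{res: counterexample - intro} and \ref{res: general - intro} are proved in Section~\ref{sec: counterexample}, and Theorem~\ref{res: positive - intro} in Section~\ref{sec: positive}.
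These two sections can be read independently.

%
\section{Preliminaries}
%
\label{sec: prelim}

\subsection{Finite presentations in the Burnside variety}

The next lemma is the analogue of a familiar fact about finitely presented groups.

\begin{lemm}
\label{res: finite presentation}
	Let $\pi\colon G\to H$ be an epimorphism, where $G\in\Bn$ is finitely generated and $H$ is finitely presented in $\Bn$.
	Then $\ker\pi$ is the normal closure of a finite set.
\end{lemm}

\begin{proof}
	Choose an epimorphism $\rho\colon B(k,n)\to H$ whose kernel is the normal closure of a finite set $R$.
	Since $G\in\Bn$, there is a morphism $\phi\colon B(k,n)\to G$ such that $\pi\circ\phi=\rho$.
	Let $X$ be a finite generating set of $G$.
	For each $x\in X$, choose $y_x\in B(k,n)$ with $\rho(y_x)=\pi(x)$.
	Denote by $Q$ the normal closure in $G$ of
	\begin{equation*}
		\phi(R)\cup\{x^{-1}\phi(y_x) : x\in X\}.
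	\end{equation*}
	It is contained in $\ker\pi$.
	The map $\phi$ induces an epimorphism $H\to G/Q$, whose composition with $G/Q\to H$ is the identity.
	Hence $G/Q\to H$ is one-to-one, that is $Q=\ker\pi$.
\end{proof}

\subsection{The graded presentation}

Let $F$ be a free group with a fixed finite basis.
We identify the elements of $F$ with reduced words, and write $|W|$ for the length of a word $W$.
The constants in this subsection do not depend on the rank of $F$.

\begin{theo}[Ol'shanski\u\i]
\label{res: periods}
	There is an integer $N$ such that for every odd $n\geq N$, there exists a set of non-empty, cyclically reduced words, called \emph{periods}, with the following properties.
	\begin{enumerate}
		\item \label{enu: periods - words}
		No period is a proper power in $F$.
		Up to inversion, the periods of length one are the elements of the basis.
		\item \label{enu: periods - elements}
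		The group $F^n$ is the normal closure of the words $A^n$, where $A$ runs over the periods.
		In $F/F^n$, every period has order $n$, and every element is conjugate to a power of a period.
		\item \label{enu: periods - central}
		The group $F^n/[F,F^n]$ is free abelian.
		The images of the words $A^n$, where $A$ runs over the periods, form a basis of it.
	\end{enumerate}
\end{theo}

The first two points are established in \cite[\S\S18--19]{Ol91}, see also \cite[Theorem~26.4]{Ol91}.
The last one is \cite[Theorem~31.1]{Ol91} applied to this aspherical presentation, see also \cite{AO}.
We need one more property of the same presentation.

\begin{prop}
\label{res: reduction}
	There is $\varepsilon>0$ such that, up to increasing $N$, the following holds for every odd $n\geq N$.
	There exists a map $\tau$ from $F^n$ to a well-ordered set such that every non-trivial reduced word $W\in F^n$ decomposes, without cancellation, as $W=UTV$, where
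	\begin{enumerate}
		\item $T$ is a prefix of $C^n$, for some cyclic permutation $C$ of a period or of the inverse of a period;
		\item $|T|\geq\varepsilon n|C|$;
		\item $\tau(UC^{-n}TV)<\tau(W)$.
	\end{enumerate}
\end{prop}

\begin{proof}
	We use the graded diagrams of \cite{Ol91}.
	A cell labeled by $A^{\pm n}$ has rank $|A|$.
	The \emph{type} of a diagram is the sequence counting its cells of each positive rank.
	Two types are compared at the largest rank where they differ, which defines a well-ordering.
	Let $\tau(W)$ be the least type of a disc diagram with boundary label $W$.
	As cells of rank zero are not counted, replacing the boundary label by a freely equal word does not change this type.

	Consider a diagram realizing $\tau(W)$.
	It is reduced \cite[\S13.2]{Ol91}, hence it is an $A$-map \cite[Lemma~19.4]{Ol91}.
	Since $W\neq1$ in $F$, it has a cell of positive rank.
	According to \cite[Theorem~16.2]{Ol91}, there is such a cell $\Pi$ with a contiguity submap to the boundary, of rank zero and of degree at least $\varepsilon$.
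	Here $\varepsilon$ is one of the fixed parameters of \cite[\S15.1]{Ol91}.
	The two contiguity arcs have reduced, freely equal labels.
	Thus they carry the same word $T$, which satisfies the first two points.
	Removing $\Pi$ and the contiguity submap leaves a diagram of smaller type, whose boundary label is freely equal to $UC^{-n}TV$.
\end{proof}

From now on $\varepsilon$ and $N$ are fixed, and $n\geq N$ is odd.
We increase $N$ if necessary, so that
\begin{equation}
\label{eqn: large exponent}
	\varepsilon N\geq 100.
\end{equation}

\subsection{Words and free groups}

We use the following facts from combinatorics on words, see \cite{Lothaire}.
\begin{itemize}
	\item (Thue) There is an infinite cube-free word on two letters.
	\item (Fine--Wilf) A word of length at least $k+\ell$ which is both $k$-periodic and $\ell$-periodic is $\gcd(k,\ell)$-periodic.
	\item A non-empty word which is not a proper power has an \emph{unbordered} cyclic permutation, i.e.\ one with no non-empty proper prefix that is also a suffix.
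	Its Lyndon conjugate is an example.
\end{itemize}

An element of a free group is \emph{primitive} if it belongs to a basis.
The next three statements are only needed in Section~\ref{sec: positive}.

\begin{theo}[Baumslag--Steinberg \cite{BS}]
\label{res: BS}
	Let $L$ be a subgroup of rank two of a free group $F$.
	If $w\in L\setminus\{1\}$ is a proper power in $F$ but not in $L$, then $w$ is primitive in $L$.
\end{theo}

\begin{theo}[Lyndon--Sch\"utzenberger \cite{LS}]
\label{res: LS}
	If three elements of a free group satisfy $x^iy^j=z^k$ with $|i|,|j|,|k|\geq2$, then $x$ and $y$ commute.
\end{theo}

\begin{theo}[Cohen--Metzler--Zimmermann \cite{CMZ}]
\label{res: CMZ}
	Let $x^{\alpha_1}y^{\beta_1}\cdots x^{\alpha_r}y^{\beta_r}$ be a primitive element of the free group on $x,y$, where $r\geq1$ and all exponents are non-zero.
	Then one of the two sequences $(\alpha_i)$, $(\beta_i)$ is constant and equal to $\pm1$, while any two terms of the other one differ by at most $1$.
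\end{theo}

%
\section{An infinitely presented subgroup}
%
\label{sec: counterexample}

\subsection{The construction}

In this section $F$ is the free group on $a,b$.
Fix a prime divisor $q$ of $n$.
As $n$ is odd, $q\geq3$.
We let $d=n/q$ and work in the free product
\begin{equation*}
	P=\group{a,b\mid a^n=b^n=1},
\end{equation*}
which maps onto $B(2,n)$.
The elements $s=a^d$ and $t=b^d$ generate a subgroup $K$ of $P$ isomorphic to $\Z/q\Z\ast\Z/q\Z$.
Let $\chi\colon K\to\Z/q\Z$ be the morphism sending $s$ and $t$ to $1$, and $K_0$ its kernel.
We denote by $H$ the image of $K_0$ in $B(2,n)$.

\begin{lemm}
\label{res: generators}
	The group $K_0$ is generated by any $q-1$ of the elements
	\begin{equation*}
		h_i=s^its^{-i-1},\quad 0\leq i\leq q-1.
	\end{equation*}
\end{lemm}

\begin{proof}
	The powers of $s$ form a transversal of $K_0$ in $K$.
	Since $s^q=1$, Schreier's lemma says that $h_0,\dots,h_{q-1}$ generate $K_0$.
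	Moreover $h_0h_1\cdots h_{q-1}=t^qs^{-q}=1$.
\end{proof}

If $q=3$, then $h_0=ts^{-1}$ and $h_2=s^{-1}t$ are the two elements of Theorem~\ref{res: counterexample - intro}.
Recall that $B(2,n)$ is a retract of $B(m,n)$, for every $m\geq2$.
Therefore Theorems~\ref{res: counterexample - intro} and \ref{res: general - intro} both reduce to the following statement.

\begin{theo}
\label{res: main}
	The group $H$ is not finitely presented in $\Bn$.
\end{theo}

\subsection{Periods lying in $K$}

\begin{defi}
	A period $A$ is \emph{special} if $|A|\geq2$ and its image in $P$ is conjugate to an element of $K\setminus K_0$.
\end{defi}

\begin{prop}
\label{res: special periods}
	There are infinitely many special periods.
\end{prop}

\begin{proof}
	Fix an infinite cube-free word $e_1e_2e_3\dots$ over the alphabet $\{1,2\}$.
	For every $\ell\geq1$, we let
	\begin{equation*}
		g_\ell=st^{e_1}st^{e_2}\cdots st^{e_\ell}\in K.
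	\end{equation*}
	Observe that $\chi(g_\ell)\neq0$ for infinitely many $\ell$.
	Indeed otherwise $q$ would divide $1+e_j$ for every large $j$.
	This forces $e_j=2$ for every large $j$, which is impossible in a cube-free word.
	Fix $\ell$ such that $\chi(g_\ell)\neq0$.
	It suffices to produce a special period of length at least $\ell/3$.

	Set $x=e_1\cdots e_\ell$ and write $f_1f_2\cdots f_{n\ell}$ for the word $x^n$.
	Denote by $\mathcal W$ the set of all words
	\begin{equation*}
		a^{\alpha_1}b^{\beta_1}\cdots a^{\alpha_{n\ell}}b^{\beta_{n\ell}},
		\quad\text{where}\quad
		\alpha_j\equiv d\ \text{ and }\ \beta_j\equiv df_j\pmod n.
	\end{equation*}
	Since $q\geq3$, the residues of $d$ and $2d$ modulo $n$ are distinct and non-zero.
	Hence these words are reduced, and $\beta_j$ determines $f_j$.
	They all represent $g_\ell^n$ in $P$, thus they belong to $F^n$.
	Choose $W\in\mathcal W$ for which $\tau(W)$ is minimal.
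	Let $W=UTV$ and $C$ be the data provided by Proposition~\ref{res: reduction}.

	Assume first that $C$ is a single letter.
	Then $T$ lies in one syllable of $W$, and $UC^{-n}TV$ is obtained from $W$ by adding $\pm n$ to the exponent of this syllable.
	The result belongs to $\mathcal W$, which contradicts the minimality of $\tau(W)$.
	Consequently $|C|\geq2$.
	As $C$ is not a proper power, it involves both $a$ and $b$.
	It has a cyclic permutation of the form
	\begin{equation*}
		D=a^{\alpha'_1}b^{\beta'_1}\cdots a^{\alpha'_k}b^{\beta'_k},
	\end{equation*}
	with $k\geq1$ and non-zero exponents.
	By (\ref{eqn: large exponent}), the word $T$ contains $D^9$.
	The syllables of the seven inner copies of $D$ are entire syllables of $W$.
	Hence $x^n$ has a $k$-periodic factor $z$ of length $7k$.
	Moreover the image of $D$ in $P$ is the product of $k$ consecutive terms $st^{f_j}$.

	We claim that $\ell<6k$.
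	Otherwise the prefix of $z$ of length $6k$ is the concatenation of at most two factors of $x$.
	One of them has length at least $3k$ and is $k$-periodic, so it contains a cube.
	This contradicts the choice of $(e_j)$ and proves the claim.

	It follows that $|z|\geq k+\ell$.
	The word $z$ is also $\ell$-periodic.
	By the theorem of Fine and Wilf, it is $k_0$-periodic, where $k_0=\gcd(k,\ell)$.
	Since $z$ contains a cyclic permutation of $x$, the word $x$ is a power of its prefix of length $k_0$.
	In other words $g_\ell=g_{k_0}^{\ell/k_0}$, and in particular $\chi(g_{k_0})\neq0$.
	In addition, $D$ is conjugate in $P$ to
	\begin{equation*}
		g=g_{k_0}^{k/k_0}.
	\end{equation*}
	The integer $k/k_0$ is not divisible by $q$.
	Otherwise $D^{n/q}$ would be trivial in $B(2,n)$, whereas periods have order $n$.
	Thus $\chi(g)\neq0$, that is $g\in K\setminus K_0$.

	Recall that $D$ is a cyclic permutation of $A^{\pm1}$ for some period $A$.
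	This period is special, and $|A|\geq2k>\ell/3$.
\end{proof}

\subsection{A central extension}

According to Theorem~\ref{res: periods}\,(\ref{enu: periods - central}), the words $A^n$ form a basis of $F^n/[F,F^n]$.
We denote by $M$ the pre-image in $F^n$ of the subgroup generated by
\begin{itemize}
	\item the elements $A^n$, where $A$ is a non-special period, and
	\item the elements $A^{qn}$, where $A$ is a special period.
\end{itemize}
Since $M$ lies between $[F,F^n]$ and $F^n$, it is normal in $F$.
Letting $E=F/M$ and $Z=F^n/M$, we get a central extension
\begin{equation*}
	1\to Z\to E\to B(2,n)\to1.
\end{equation*}
The group $Z$ is a vector space over $\Z/q\Z$, with one basis vector $A^n$ for each special period $A$.
It is infinite by Proposition~\ref{res: special periods}.

Periods of length one are not special.
Hence $a^n=b^n=1$ in $E$, and the projection $F\to E$ factors through $P$.
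We write $\tilde H$ for the image of $K_0$ in $E$.
It is finitely generated (Lemma~\ref{res: generators}) and maps onto $H$.

\begin{lemm}
\label{res: exponent}
	The group $\tilde H$ belongs to $\Bn$.
\end{lemm}

\begin{proof}
	Let $\sigma\colon B(2,n)\to\Z/n\Z$ be the morphism sending $a$ and $b$ to $1$.
	We also view it as a morphism defined on $F$, $P$ or $E$.
	Its restriction to $K$ is the composition of $\chi$ with the embedding $\Z/q\Z\to\Z/n\Z$ given by multiplication by $d$.
	In particular $\sigma$ vanishes on $K_0$, while $\sigma(A)$ has order $q$ for every special period $A$.

	Let $h\in\tilde H$.
	By Theorem~\ref{res: periods}\,(\ref{enu: periods - elements}), we can write $h=gA^kg^{-1}z$, where $g\in E$, $z\in Z$, $k\in\Z$ and $A$ is a period.
	The group $Z$ is central, contains $A^n$, and its exponent $q$ divides $n$.
	Consequently
	\begin{equation*}
		h^n=(A^n)^k.
	\end{equation*}
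	If $A$ is not special, then $A^n$ is trivial in $E$.
	If $A$ is special, the identity $k\sigma(A)=\sigma(h)=0$ shows that $q$ divides $k$.
	In both cases $h^n=1$.
\end{proof}

\begin{lemm}
\label{res: kernel}
	The group $\tilde H$ contains $Z$.
\end{lemm}

\begin{proof}
	Let $A$ be a special period.
	It is conjugate in $P$ to some $g\in K$.
	Since $q$ divides $n$, the element $g^n$ belongs to $K_0$.
	Its image in $E$ is conjugate to the central element $A^n$, hence equal to it.
	Therefore $\tilde H$ contains a basis of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res: main}]
	The group $\tilde H$ is finitely generated and belongs to $\Bn$ (Lemma~\ref{res: exponent}).
	By Lemma~\ref{res: kernel}, the kernel of the epimorphism $\tilde H\to H$ is $Z$.
	As $Z$ is central of exponent $q$, the normal closure of any finite subset of $Z$ is finite.
	However $Z$ is infinite.
	It follows from Lemma~\ref{res: finite presentation} that $H$ is not finitely presented in $\Bn$.
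\end{proof}

%
\section{Pairs without large powers}
%
\label{sec: positive}

In this section $F$ is a free group of arbitrary finite rank and $c=\varepsilon/20$.

\subsection{Roots in subgroups of rank two}

Let $L$ be a subgroup of $F$.
A non-trivial element of $L$ is \emph{exceptional} (for $L$) if it is a proper power in $F$ but not in $L$.
Much more general results on adjoining roots have been obtained by Louder \cite{Louder}.
In rank two, a short argument gives what we need.

\begin{lemm}
\label{res: exceptional}
	Every subgroup $L$ of $F$ of rank two has a basis $(x,y)$ such that each exceptional element is conjugate in $L$ to $x^{\pm1}$ or $y^{\pm1}$.
\end{lemm}

\begin{proof}
	We can assume that there is an exceptional element $x$.
	It is primitive by Theorem~\ref{res: BS}, so we can complete it to a basis $(x,y)$ of $L$.
	Write $x=z^k$ with $z\in F$ and $k\geq2$.
	The group $L_1=\group{z,y}$ is not abelian, hence it is freely generated by $z$ and $y$.

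	Let $w$ be an exceptional element for $L$ that is not conjugate in $L$ to $x^{\pm1}$.
	We claim that $w$ is conjugate in $L$ to $x^\alpha y^{\pm1}$, for some $\alpha\in\Z$.
	Up to conjugation, $w$ is a cyclically reduced word in $x,y$.
	It is not a proper power in $L$, thus it involves $y$, and it equals $y^{\pm1}$ if it does not involve $x$.
	In the remaining case we can assume that
	\begin{equation*}
		w=x^{\alpha_1}y^{\beta_1}\cdots x^{\alpha_r}y^{\beta_r}
		=z^{k\alpha_1}y^{\beta_1}\cdots z^{k\alpha_r}y^{\beta_r},
	\end{equation*}
	where all exponents are non-zero.
	Either expression is a proper power if and only if the cyclic sequence of pairs $(\alpha_i,\beta_i)$ has a non-trivial rotational symmetry.
	Consequently $w$ is not a proper power in $L_1$.
	It is therefore exceptional for $L_1$, hence primitive in $L_1$ (Theorem~\ref{res: BS}).
	We apply Theorem~\ref{res: CMZ} with the basis $(z,y)$.
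	As $|k\alpha_i|\geq2$, the sequence $(\beta_i)$ is constant and equal to $\pm1$.
	The integers $k\alpha_i$ differ by at most $1$, so they are all equal.
	Since $w$ is not a proper power in $L$, we get $r=1$, which proves the claim.

	If there is no such $w$, the proof is complete.
	Otherwise the claim allows us to replace $y$ by an exceptional element.
	Thus we can assume that $y=z_1^{k_1}$ with $k_1\geq2$.
	Suppose that some exceptional element is conjugate in $L$ neither to $x^{\pm1}$ nor to $y^{\pm1}$.
	Applying the claim to the new basis, we find $\alpha\neq0$ such that $z^{k\alpha}z_1^{\pm k_1}$ is a proper power in $F$.
	By Theorem~\ref{res: LS}, the elements $z$ and $z_1$ commute, hence so do $x$ and $y$, a contradiction.
\end{proof}

\subsection{Periodic paths}

Let $L$ be a subgroup of $F$ of rank two.
We denote by $\Gamma_L$ its Stallings graph \cite{Stallings}.
It is a finite, connected, folded graph with a base point, labeled by the basis of $F$, whose fundamental group is $L$.
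Every vertex other than the base point has valence at least two.

A \emph{node} is either the base point or a vertex of valence at least three.
The nodes cut $\Gamma_L$ into \emph{arcs}.
The Euler characteristic of $\Gamma_L$ is $-1$.
Hence there are at most four nodes and five arcs.

\begin{lemm}
\label{res: overgroups}
	Let $u,v\in F$ be two non-commuting reduced words.
	Only finitely many subgroups of rank two contain $u$ and $v$.
	If $L$ is one of them, then the label of each arc of $\Gamma_L$ is a subword of $u^{\pm1}$ or $v^{\pm1}$.
\end{lemm}

\begin{proof}
	The words $u$ and $v$ label two reduced loops at the base point of $\Gamma_L$.
	The fundamental group of their union is a non-abelian free factor of $L$, hence equals $L$.
	Thus these loops cover $\Gamma_L$.
	In particular $\Gamma_L$ has at most $|u|+|v|$ edges, whence the first assertion.
	A reduced loop at the base point which enters an arc runs through all of it, whence the second one.
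\end{proof}

The next lemma is an elementary relative of the bounds on cycles in labeled graphs due to Helfer--Wise \cite{HW} and Louder--Wilton \cite{LW}.

\begin{lemm}
\label{res: periodic path}
	Assume that the label of every arc of $\Gamma_L$ is $cn$-power-free.
	Let $C$ be a non-empty, cyclically reduced word which is not a proper power.
	Let $T$ be a prefix of $C^n$ with $|T|\geq\varepsilon n|C|$.
	If $T$ labels a path starting at a vertex $p$ of $\Gamma_L$, then $C^k$ labels a loop at $p$, for some $k\geq1$.
\end{lemm}

\begin{proof}
	Write $C=C_1C_2$, so that $D=C_2C_1$ is unbordered.
	The word $T$ starts with $C_1D^r$, where $r=\lfloor\varepsilon n\rfloor-1$.
	Let $\nu_0,\dots,\nu_{r-1}$ be the corresponding consecutive subpaths labeled by $D$, and $p_i$ the initial vertex of $\nu_i$.
	Suppose that $p_i=p_j$ for some $i<j$.
	Since $\Gamma_L$ is folded, we get $p_0=p_{j-i}$.
	Thus $C^{j-i}$ labels a loop at $p$.
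	We now assume that the vertices $p_i$ are pairwise distinct, and seek a contradiction.

	Call an index $i\in\{1,\dots,r-1\}$ \emph{broken} if $\nu_i$ contains a node.
	For at most four indices, $p_i$ is itself a node.
	If $i$ is any other broken index, then $p_i$ lies in the interior of an arc, which we orient as $\nu_i$ does.
	The distance $\delta_i$ along this arc from $p_i$ to its terminal node satisfies $1\leq\delta_i\leq|D|$.

	We claim that two such indices $i\neq j$ cannot define the same oriented arc.
	Otherwise $\delta_i\neq\delta_j$, say $\delta_i>\delta_j$.
	The portion of the arc from $p_i$ to $p_j$ has length strictly between $0$ and $|D|$.
	It is an initial segment of $\nu_i$.
	All its vertices have valence two and $\nu_{j-1}\nu_j$ is reduced, so it is also a terminal segment of $\nu_{j-1}$.
	Its label is therefore both a prefix and a suffix of $D$.
	This is impossible, and the claim follows.

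	There are at most ten oriented arcs, hence at most fourteen broken indices.
	The other indices, of which there are at least $r-15$, form at most fifteen intervals.
	In view of (\ref{eqn: large exponent}), one of these intervals has cardinality
	\begin{equation*}
		k\geq\frac{r-15}{15}\geq\frac{\varepsilon n-17}{15}\geq cn.
	\end{equation*}
	The corresponding path avoids the nodes, so it lies in a single arc.
	Its label is $D^k$, which contradicts our assumption.
\end{proof}

\subsection{The Burnside image}

\begin{theo}
\label{res: positive}
	Let $u,v\in F$ be reduced, $cn$-power-free words.
	The subgroup $H$ of $F/F^n$ generated by their images is isomorphic to $\Z/n_1\Z\ast^n\Z/n_2\Z$, for some divisors $n_1,n_2$ of $n$.
\end{theo}

\begin{proof}
	If $u$ and $v$ commute in $F$, then $H$ is cyclic, and we take $n_2=1$.
	Assume that they do not.
	Consider the subgroups of $F$ of rank two that contain $u,v$ and whose image in $F/F^n$ is $H$.
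	They form a non-empty, finite collection (Lemma~\ref{res: overgroups}).
	Let $L$ be a maximal one.

	\paragraph{Step 1.}
	\emph{If $z\in F$ has a positive power in $L$, then the least $k\geq1$ such that $z^k\in L$ divides $n$.}

	Let $k'=\gcd(k,n)$.
	By B\'ezout's identity, the image of $z^{k'}$ in $F/F^n$ is a power of the image of $z^k$.
	Hence the group $L'=\group{L,z^{k'}}$ still has image $H$.
	Since a positive power of $z^{k'}$ lies in $L$, the abelianization of $L'$ has torsion-free rank at most two.
	As $L'$ is free and non-abelian, it has rank two.
	By maximality $L'=L$, thus $k=k'$.

	\paragraph{Step 2.}
	\emph{The group $L\cap F^n$ is generated by the elements $z^n$, where $z\in F$ and $z^n\in L$.}

	Denote by $Q$ the subgroup generated by these elements.
	We prove by induction on $\tau(W)$ that every $W\in L\cap F^n$ belongs to $Q$.
	We can assume that $W\neq1$.
	Let $W=UTV$ and $C$ be the data provided by Proposition~\ref{res: reduction}.
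	The reduced word $W$ labels a loop at the base point of $\Gamma_L$.
	Hence $T$ labels a path starting at the endpoint $p$ of the path labeled by $U$.
	By Lemma~\ref{res: overgroups}, the labels of the arcs of $\Gamma_L$ are $cn$-power-free.
	According to Lemma~\ref{res: periodic path}, a positive power of $C$ labels a loop at $p$.
	In other words $z=UCU^{-1}$ has a positive power in $L$.
	Step~1 yields $z^n\in L$.
	Consequently
	\begin{equation*}
		z^{-n}W=UC^{-n}TV
	\end{equation*}
	is an element of $L\cap F^n$ with a smaller value of $\tau$.
	It belongs to $Q$ by induction, hence so does $W$.

	\paragraph{Step 3.}
	\emph{Conclusion.}

	Let $(x,y)$ be a basis of $L$ as in Lemma~\ref{res: exceptional}.
	Write $x=z_1^{k_1}$ and $y=z_2^{k_2}$, where $k_1,k_2\geq1$ and $z_1,z_2$ are not proper powers in $F$.
	Since $x$ and $y$ are not proper powers in $L$, the integer $k_i$ is the least $k\geq1$ with $z_i^k\in L$.
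	It divides $n$ by Step~1, and we let $n_i=n/k_i$.
	Denote by $R$ the normal subgroup of $L$ generated by $L^n$, $x^{n_1}$ and $y^{n_2}$.
	It is contained in $L\cap F^n$.

	Conversely, let $z\in F\setminus\{1\}$ be such that $z^n\in L$.
	Write $z=z_0^j$, where $z_0$ is not a proper power in $F$.
	The group $\group{z_0}\cap L$ is generated by $w=z_0^k$, for some divisor $k$ of $n$ (Step~1).
	Thus $z^n$ is a power of $w^{n/k}$.
	If $k=1$, then $z^n\in L^n$.
	Suppose that $k\geq2$.
	Any root of $w$ in $L$ belongs to $\group{z_0}\cap L$, so $w$ is exceptional.
	It is therefore conjugate in $L$ to $x^{\pm1}$ or $y^{\pm1}$.
	By uniqueness of roots in $F$, we have $k=k_1$ or $k=k_2$ accordingly.
	In all cases $z^n\in R$.

	It now follows from Step~2 that $L\cap F^n=R$.
	Hence
	\begin{equation*}
		H\cong L/R\cong\Z/n_1\Z\ast^n\Z/n_2\Z.\qedhere
	\end{equation*}
\end{proof}

\end{document}
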